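\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\prox}{\operatorname{prox}}
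\newcommand{\proj}{\operatorname{proj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\SGD}{\mathsf{SGD}}
\newcommand{\PSGD}{\mathsf{PSGD}}
\newcommand{\PRR}{\mathsf{PRR}}
\newcommand{\PPRR}{\mathsf{p}\text{-}\mathsf{PRR}}
\newcommand{\EPRR}{\mathsf{e}\text{-}\mathsf{PRR}}
\newcommand{\NRR}{\mathsf{norm}\text{-}\mathsf{PRR}}

\title{Convergence and Acceleration of Random Reshuffling\\ with Nonsmooth Nonconvex Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random reshuffling is provably faster than sampling with replacement when the components of a finite sum are smooth, even if a nonsmooth regularizer is added. Little is known when the components themselves are nonsmooth and nonconvex, as they are for ReLU networks. We show that in this setting reshuffling keeps its speed but can converge to the wrong point, and we repair this defect. First, we split a convex piecewise linear objective into two components on which every reshuffling scheme converges to a nonstationary point from an open set of initial points, while sampling with replacement finds the minimizer. The same failure occurs for a network with five ReLU units. Second, for every definable finite sum and almost every linear tilt of it, all bounded runs of proximal reshuffling converge at the rate $\cO(\alpha_k)$ of the step sizes. Suitable step sizes thus give the rate $\cO(1/k)$ known from the smooth, strongly convex case. With replacement, the error is not even $\cO(\sqrt{\alpha_k})$, unless the noise vanishes along the active manifold. Third, adding a small random perturbation at rare epochs makes the limit a local minimizer almost surely, at the cost of an arbitrarily slowly growing factor in the rate. No convexity, weak convexity, or subdifferential regularity is assumed.
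\end{abstract}

\section{Introduction}

This paper concerns the composite finite-sum problem
\begin{equation}\label{eq:problem}
\min_{w\in\R^d}\ \psi(w):=f(w)+\vp(w),\qquad f(w):=\frac1n\sum_{i=1}^n f_i(w).
\end{equation}
Here $\vp$ is a regularizer or constraint with a computable proximity operator. The components $f_i$ are locally Lipschitz, but need not be smooth or convex. Training a ReLU network is the main example. In practice, one solves such problems by passing through the components in shuffled order and stepping along the output of backpropagation.

We ask two questions about this procedure. Does it find stationary points of $\psi$, as sampling with replacement does? Is it faster than sampling with replacement, as it is for smooth components?

\subsection{Related Works and Motivations}

\noindent\textit{Smooth components.} In epoch $k$, random reshuffling ($\RR$) draws a permutation $\pi^k$ of $[n]$ and performs the steps
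\[
w^k_{i+1}=w^k_i-\alpha_k\nabla f_{\pi^k_i}(w^k_i),\qquad i=1,\dots,n.
\]
Every component is used once, so the sampling errors cancel to first order. On strongly convex problems, this improves the error $k^{-1/2}$ of stochastic gradient descent ($\SGD$) to $k^{-1}$ \citep{gop21}. Nonconvex complexity bounds are due to \citet{mkr20} and \citet{nguyen21}. Last-iterate rates under the Kurdyka--{\L}ojasiewicz (KL) inequality are due to \citet{lmq23}. For smooth convex components, \citet{liu26} proves that $\RR$ dominates $\SGD$.

Regularizers were incorporated by \citet{mkr22}, whose method $\EPRR$ takes one proximal step per epoch, and by \citet{qlm25}, whose method $\NRR$ is based on the normal map. The latter paper is our starting point. It shows that a nonsmooth $\vp$ preserves both the complexity of $\RR$ and the rate $\|w^k-\bar w\|=\cO(1/k)$ under a KL exponent of $\frac12$. All these analyses need Lipschitz continuous gradients $\nabla f_i$. In particular, they do not cover the ResNet and VGG models on which \citet{qlm25} test their method.

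\medskip
\noindent\textit{Nonsmooth components.} A subgradient can change by a constant within one epoch, so the cancellation argument breaks down. The known rates for convex and weakly convex components show no gain over $\SGD$ \citep{nb01,lzsl19}, and in high dimension reshuffling can be worse \citep{koren22}. For nonconvex components, with $\vp\equiv0$ for simplicity, the existing theory \citep{pauwels21,jll24} describes the limits through the inclusion
\begin{equation}\label{eq:weak}
0\in\frac1n\sum_{i=1}^n\conv\cG_i(\bar w),
\end{equation}
where $\cG_i$ is the subgradient oracle of $f_i$. Since the sum rule can fail, \eqref{eq:weak} is weaker than Clarke stationarity of $\psi$.

For $\SGD$, this gap is harmless: with generic initial points and step sizes, accumulation points are almost surely Clarke stationary \citep{bp21}; see also \citet{ddkl20} and \citet{bhs22}. The argument uses unbiasedness at a fixed point and does not apply to $\RR$. Any of these methods can stall if it is started exactly at a point satisfying \eqref{eq:weak}. We are not aware of an earlier result that decides whether nonstationary points can \emph{attract} $\RR$. For a single nonsmooth function, \citet{ls25} prove convergence of the iterates with steps of order $1/k$, and \citet{cs26} obtain rates. Neither work compares sampling schemes.

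\medskip
\noindent\textit{Generic problems.} After almost every linear tilt, the local minimizers of a semialgebraic function lie on active manifolds \citep{dil16}. For weakly convex or Clarke regular objectives, this structure has been used to prove that noisy subgradient methods avoid saddle points \citep{ddj25,bhs24}. It also yields asymptotic normality at the rate $k^{-1/2}$, which is optimal for independent samples \citep{ddj24}. Without regularity, $\SGD$ can be attracted to Clarke stationary points that are not minimizers \citep{li26,lh26}. The example of \citet{li26} confines the iterates after rescaling by the step size, as ours does. In our example, however, the objective is convex, the limit is not even Clarke stationary, and the failure is caused by the sampling scheme.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lllll}
\toprule
Alg. & Components & Limit & $\|w^k-\bar w\|$ & Reference\\
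\midrule
$\RR$ & smooth & stationary & $\cO(1/k)$\,$^{(a)}$ & \citet{lmq23}\\
$\NRR$ & smooth & stationary & $\cO(1/k)$\,$^{(a)}$ & \citet{qlm25}\\
$\SGD$ & nonsmooth & Clarke stationary & not $\cO(k^{-1/2})$\,$^{(b)}$ & \citet{bp21}; Thm.~\ref{thm:sgd}\\
$\RR$ & nonsmooth & satisfies \eqref{eq:weak} & -- & \citet{pauwels21}\\
\midrule
$\PRR$ & nonsmooth & can be nonstationary & $\cO(1/k)$\,$^{(c)}$ & Thms.~\ref{thm:convex}, \ref{thm:relu}, \ref{thm:rate}\\
$\PPRR$ & nonsmooth & local minimizer & $\cO(\ell_k/k)$\,$^{(c)}$ & Thm.~\ref{thm:min}\\
\bottomrule
\end{tabular}
\caption{Guarantees for bounded runs with steps $\alpha_k\sim\alpha/k$ and $\alpha$ large. (a) KL exponent $\frac12$. (b) If the noise along the active manifold is nonzero. (c) Almost every tilt; $\ell_k\to\infty$ may grow arbitrarily slowly.}
\label{tab}
\end{table}

\subsection{Contributions}

We study proximal reshuffling ($\PRR$) and a perturbed variant ($\PPRR$) on problems that are definable in an o-minimal structure. Table~\ref{tab} summarizes the results.

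\begin{itemize}[leftmargin=*]
\item \emph{Reshuffling can converge to nonstationary points.} This happens for a convex objective in the plane and for a small ReLU network (Theorems~\ref{thm:convex} and \ref{thm:relu}). It happens for every sequence of permutations and from an open set of initial points. On the same problems, $\SGD$ escapes almost surely.

\item \emph{Reshuffling accelerates on nonsmooth problems.} For almost every $v\in\R^d$, every bounded run of $\PRR$ on $\psi-\ip v\cdot$ satisfies
\[
\|w^k-\bar w\|=\cO(\alpha_k),\qquad\text{whereas}\qquad \limsup_{k\to\infty}\frac{\|w^k-\bar w\|}{\sqrt{\alpha_k}}=\infty
\]
for sampling with replacement, unless the noise vanishes along the active manifold (Theorems~\ref{thm:rate} and \ref{thm:sgd}). To our knowledge, this is the first acceleration result for reshuffling with nonsmooth components. The main tool is a maximum principle for the distance to the active manifold.

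\item \emph{Rare perturbations give local minimizers at the accelerated rate.} For almost every $v$, bounded runs of $\PPRR$ converge almost surely to a local minimizer at the rate $\cO(\ell_k\alpha_k)$ (Theorem~\ref{thm:min}). The method needs no function values and no additional subgradients.
\end{itemize}

The rates are asymptotic, their constants depend on the problem and on $n$, and they concern the distance to the limit rather than the objective gap. We claim no rate for the exceptional null set of tilts.

\subsection{Basic Notations}

We write $[n]=\{1,\dots,n\}$ and $(a)_+=\max\{a,0\}$. The closed Euclidean ball is $\B(w,r)$, and $\iota_\cC$ is the indicator function of $\cC$. For a manifold $M$, we denote the Riemannian gradient by $\nabla_M$, and the tangent and normal spaces at $p$ by $T_pM$ and $N_pM$. Constants in $\cO(\cdot)$ may depend on the run under consideration.

\section{Preliminaries, the Full Algorithm, and Preparatory Lemmas}

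\subsection{Basic Nonsmooth Concepts and Stationarity}

We fix an o-minimal structure on the real field and call its sets and functions \emph{definable}. Functions built from polynomials, $\max$, $\exp$, and $\log$ are definable in one such structure. Appendix~\ref{app:tools} lists the facts that we use.

A point is \emph{stationary} if the Fr\'echet subdifferential $\partial\psi$ contains $0$ there, and \emph{Clarke stationary} if the larger Clarke subdifferential does. A \emph{conservative field} for a locally Lipschitz function $h$ is a locally bounded set-valued map $\cG$, with nonempty values and closed graph, that satisfies the chain rule. That is, along every Lipschitz curve $u$ and for almost every $t$,
\begin{equation}\label{eq:chain}
\tfrac{d}{dt}h(u(t))=\ip{g}{\dot u(t)}\qquad\text{for all }g\in\cG(u(t)).
\end{equation}
For definable data, Clarke subgradients and the outputs of backpropagation lie in definable conservative fields \citep{bp21}. For $v\in\R^d$, the \emph{tilted} objective is $\psi_v:=\psi-\ip v\cdot$.

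\subsection{Algorithm Design}

Let $\cC=\operatorname{dom}\vp$, and let $\cG_i$ be the oracle of $f_i$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1:} (perturbed) proximal random reshuffling for $\psi_v$.\\[1mm]
\textbf{Input:} $w^1\in\cC$, step sizes $\alpha_k$, a set of epochs $\cK\subseteq\mathbb N$, radii $\rho_k$. For $k=1,2,\dots$:
\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item If $k\in\cK$, draw $\xi^k$ uniformly from $\B(0,1)$ and take $w^k_1\in\proj_\cC(w^k+\rho_k\xi^k)$. Otherwise, set $w^k_1=w^k$.
\item Choose a permutation $\pi^k$ of $[n]$. For $i=1,\dots,n$, take $g^k_i\in\cG_{\pi^k_i}(w^k_i)$ and
\[
w^k_{i+1}\in\prox_{\alpha_k\vp}\big(w^k_i-\alpha_k(g^k_i-v)\big).
\]
\item Set $w^{k+1}=w^k_{n+1}$.
\end{enumerate}
\end{minipage}}
\end{center}

The case $\cK=\emptyset$ is $\PRR$, and the case of infinite $\cK$ is $\PPRR$. The permutations may be random, fixed, or adversarial. If $\cK=\emptyset$ and the indices $\pi^k_i$ are instead independent and uniform on $[n]$, we obtain proximal $\SGD$, denoted by $\PSGD$. A run is \emph{bounded} if all points $w^k_i$ lie in a bounded set. This is automatic when $\cC$ is compact.

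Occasional perturbations are a familiar device for leaving smooth saddle points \citep{jin17,yl23}. Here, their size is dictated by the traps of Section~\ref{sec:fail}, which have diameter $\cO(\alpha_k)$. We therefore take $\rho_k$ only slightly larger than $\alpha_k$.

\subsection{Assumptions and Basic Estimates}

\begin{assumption}[Functions, Steps, and Perturbations]\label{ass}
We use the following conditions.
\begin{enumerate}[leftmargin=8ex,itemsep=0pt,topsep=2pt]
\item[(F.1)] Each $f_i$, $i\in[n]$, is locally Lipschitz and definable, and $\cG_i$ is a definable conservative field for $f_i$.
\item[(F.2)] We have $\vp=f_0+\iota_\cC$, where $f_0:\R^d\to\R$ is locally Lipschitz and definable and $\cC$ is nonempty, closed, and definable.
\item[(S.1)] We have $\alpha_k=\alpha/(k+\beta)^\gamma$ with $\alpha>0$, $\beta\ge0$, and $\gamma\in(0,1]$. We set $\tau_k:=n\alpha_k$ and $t_k:=\sum_{j<k}\tau_j$.
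\item[(P.1)] For $\PPRR$, the set $\cK=\{k_1<k_2<\cdots\}$ satisfies $t_{k_{j+1}}-t_{k_j}\to\infty$. Moreover, $\rho_k\downarrow0$ and $\rho_k/\alpha_k\uparrow\infty$, and each $\xi^k$ is independent of everything computed before it is drawn.
\end{enumerate}
\end{assumption}

For instance, $k_j=j!$ is admissible for every $\gamma$. Let $\kappa_0=0$ if $\gamma<1$ and $\kappa_0=1/(n\alpha)$ if $\gamma=1$. For each $\kappa>\kappa_0$, both $\delta_k=\alpha_k$ and $\delta_k=\rho_k$ satisfy
\begin{equation}\label{eq:slow}
\delta_l\le C_\kappa\,\delta_k\exp(\kappa|t_l-t_k|)\qquad\text{for all }k,l.
\end{equation}
For $l\ge k$, this is monotonicity. For $l<k$, we have $\delta_l/\delta_k\le\alpha_l/\alpha_k\le\exp(\sum_{j=l}^{k-1}\gamma/(j+\beta))$, and $\gamma/(j+\beta)\le\kappa\tau_j$ for large $j$.

Put $c_0=1$ and $c_i=1/n$ for $i\in[n]$. The function $\Psi_v:=\sum_{i=0}^nc_if_i-\ip v\cdot$ is finite everywhere and agrees with $\psi_v$ on $\cC$. The next lemma is essentially the reinforced projection formula of \citet{bhs24} and \citet{ddj25}. We prove the version we need in Appendix~\ref{app:strat}.

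\begin{lemma}[Stratification]\label{lem:strat}
Under \textup{(F.1)--(F.2)}, $\R^d$ has a partition into finitely many definable $C^3$ manifolds, called strata, such that $\cC$ is a union of strata and $f_0,\dots,f_n$ are $C^3$ on each stratum. For $w$ in a stratum $S$, let $P_w$ be the orthogonal projection onto $T_wS$. For $G\in\mathbb N$ and $0\le i\le n$, set
\[
D_i(w):=\{g\in\B(0,G):\ P_wg=\nabla_Sf_i(w)\}.
\]
The partition can be chosen so that the following hold for every $G$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt,topsep=2pt]
\item We have $\cG_i(w)\cap\B(0,G)\subseteq D_i(w)$ for $i\in[n]$, and each pair $(f_i,D_i)$ satisfies \eqref{eq:chain}.
\item Each point of a stratum $M$ has a neighborhood $U$ and a constant $C$ such that
\begin{equation}\label{eq:verdier}
\|P_qg-\nabla_Mf_i(q)\|\le C\|w-q\|\qquad\text{for all }q\in M\cap U,\ w\in U,\ g\in D_i(w).
\end{equation}
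\end{enumerate}
\end{lemma}

We fix this stratification. By \eqref{eq:verdier}, each $D_i$ has a closed graph. A point $p$ of a stratum $M$ is called \emph{critical} if $\nabla_M\Psi_v(p)=0$. This is a weak notion, and it includes all the unwanted limits of Section~\ref{sec:fail}.

\begin{lemma}[One Epoch]\label{lem:epoch}
For every bounded run, there are $G\in\mathbb N$ and $C>0$ such that
\begin{equation}\label{eq:inner}
w^k_{i+1}=w^k_i-\alpha_k(g^k_i+h^k_i-v),\qquad g^k_i\in D_{\pi^k_i}(w^k_i),\quad h^k_i\in D_0(w^k_{i+1}).
\end{equation}
For $\PRR$ and $\PPRR$, it follows that
\begin{equation}\label{eq:epoch}
w^{k+1}=w^k_1-\tau_k\Big(\sum_{i=0}^nc_id^k_i-v\Big),\qquad d^k_i\in\conv D_i\big(\B(w^k_1,C\alpha_k)\big).
\end{equation}
Moreover, $\|w^k_1-w^k\|\le2\rho_k\|\xi^k\|$ for $k\in\cK$.
\end{lemma}

\begin{proof}
Write $w=w^k_i$, $w^+=w^k_{i+1}$, and $g=g^k_i-v$. Let $L$ be a Lipschitz constant of $f_0$ on a ball containing the run. Comparing the proximal objective at $w^+$ and at $w\in\cC$ gives $\|w^+-w\|\le2\alpha_k(L+\|g\|)$. Hence the vectors $h^k_i:=(w-w^+)/\alpha_k-g$ are uniformly bounded. The stratum $S$ of $w^+$ lies in $\cC$, and first-order optimality along $S$ reads $P_{w^+}h^k_i=\nabla_Sf_0(w^+)$. This proves \eqref{eq:inner}, and summing over $i$ gives \eqref{eq:epoch}. The last claim holds because $w^k\in\cC$.
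\end{proof}

Our convergence proofs for reshuffling use only \eqref{eq:epoch} and $w^k\in\cC$, so they apply to $\EPRR$ as well. We interpolate a run by the right-continuous path $w(t)$ that moves linearly from $w^k_1$ to $w^{k+1}$ on $[t_k,t_{k+1})$. Its speed is bounded, and it jumps only at the times $t_k$ with $k\in\cK$. By (P.1), a late time window of fixed length contains at most one jump.

\subsection{Tangent Systems and Nondegeneracy}

For a center $q$ and a scale $s>0$, define
\[
f_i^{q,s}(u):=\frac{f_i(q+su)-f_i(q)}{s},\qquad D_i^{q,s}(u):=D_i(q+su),\qquad \cC^{q,s}:=\frac{\cC-q}{s}.
\]
Fix $q=p$ and let $s\downarrow0$. By the monotonicity theorem, these objects converge to limits $F_i^p$, $D_i^p$, and $\cC^p$. Here functions converge locally uniformly, while sets and graphs converge in the Painlev\'e--Kuratowski sense. The limits are definable jointly in $p$. The function $F_i^p$ is Lipschitz and positively homogeneous. The map $D_i^p$ has a closed graph and satisfies $D_i^p(tu)=D_i^p(u)$ for $t>0$. We set
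\[
F^p_v:=\sum_{i=0}^nc_iF_i^p-\ip v\cdot,\qquad \cD^p(u):=\sum_{i=0}^nc_i\conv D_i^p(u).
\]

\begin{lemma}[Tangent Calculus]\label{lem:tangent}
Let $p$ lie in a stratum $M$. Each pair $(F_i^p,D_i^p)$ satisfies \eqref{eq:chain}. Moreover,
\[
\ip gu=F_i^p(u)\quad\text{and}\quad P_pg=\nabla_Mf_i(p)\qquad\text{for all }u\in\R^d,\ g\in D_i^p(u).
\]
\end{lemma}

The stability of the chain rule under definable limits is due to \citet{schechtman24}. We include a short proof of Lemma~\ref{lem:tangent} in Appendix~\ref{app:tangent}.

\begin{definition}[Nondegeneracy]\label{def:nd}
A point $p$ of a stratum $M$ is \emph{regular} if $f_i^{q,s}$, $D_i^{q,s}$, and $\cC^{q,s}$ converge to the above limits as $(q,s)\to(p,0)$ with $q\in M$. A critical point $p\in M$ is \emph{nondegenerate} if it is regular and the following hold.
\begin{enumerate}[leftmargin=8ex,itemsep=0pt,topsep=2pt]
\item[(N.1)] We have $v\notin\cD^p(u)$ for all unit vectors $u\in N_pM$.
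\item[(N.2)] The Riemannian Hessian of $\Psi_v|_M$ at $p$ is invertible.
\end{enumerate}
A tilt $v$ is \emph{generic} if all critical points of $\Psi_v$ are nondegenerate for every $G\in\mathbb N$.
\end{definition}

Condition (N.1) is a form of strict complementarity. It says that the tangent system has no equilibrium off $T_pM$.

\begin{proposition}[Genericity]\label{prop:generic}
Lebesgue-almost every $v\in\R^d$ is generic. For generic $v$, the function $\Psi_v$ has finitely many critical points.
\end{proposition}

The proof is in Appendix~\ref{app:generic}. For generic $v$, let $\lambda_v>0$ be the smallest absolute eigenvalue among the Hessians in (N.2), with $\lambda_v=\infty$ if there is none. Our rates use one further condition, which also has a counterpart in the smooth theory.
\begin{enumerate}[leftmargin=8ex,topsep=2pt]
\item[(S.2)] We have $\kappa_0<\lambda_v$. That is, either $\gamma<1$, or $\gamma=1$ and $n\alpha\lambda_v>1$.
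\end{enumerate}

\section{Convergence to Nonstationary Points}\label{sec:fail}

In this section, $n=2$ and $\vp\equiv0$, so $\PRR$, $\EPRR$, and $\NRR$ all reduce to $\RR$. For $(y,z)\in\R^2$ and any $R>0$, let
\begin{equation}\label{eq:example}
\begin{aligned}
\psi(y,z)&:=2|y|+\tfrac1{25}z+(-z-R)_+,\\
h(y,z)&:=40y+\sum_{c\in\{0.1,\,0.3\}}\big[(y-cz)_+-(-y-cz)_+\big],
\end{aligned}
\qquad f_\pm:=\psi\pm h.
\end{equation}
The average of $f_+$ and $f_-$ is $\psi$. This function is convex and coercive, and its unique minimizer is $(0,-R)$. At the origin, $\dist(0,\partial\psi)=1/25$ and the objective gap is $R/25$.

\begin{theorem}[Failure on a Convex Objective]\label{thm:convex}
Assume \textup{(S.1)} with $\beta\ge100$, and let $w^1=(y,z)$ satisfy $|y|\le z/200$ and $z\ge170\alpha_1$. For every sequence of permutations and every choice of Clarke subgradients, $\RR$ applied to \eqref{eq:example} converges to the origin. The same holds for every tilt with $\|v\|\le10^{-3}$. In contrast, if $\gamma>\frac12$ and $v=0$, then $\SGD$ with backpropagation converges to $(0,-R)$ almost surely from every initial point.
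\end{theorem}

The failure does not depend on this particular splitting. Consider a trainable embedding $e\in\R^2$ followed by a residual ReLU layer,
\[
\cN(w):=Le+V(Ue)_+,\qquad w=(e,L,U,V)\in\R^2\times\R^{2\times2}\times\R^{5\times2}\times\R^{2\times5}.
\]
The data consist of one input token with the two targets $b_+=(-1,0)$ and $b_-=(0,-1)$. The losses are $f_\pm(w)=\frac12\|\cN(w)-b_\pm\|^2$, and all weights are trained by backpropagation.

\begin{theorem}[Failure on a ReLU Network]\label{thm:relu}
There are nonempty open sets $\mathcal U\subseteq\cV$ of weights and a number $\bar\alpha>0$ with the following properties. Assume \textup{(S.1)} with $\beta\ge100$ and $\sum_k\alpha_k^2\le\bar\alpha^2$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt,topsep=2pt]
\item All Clarke subgradients of the training loss on $\cV$ have norm at least $1/50$.
\item For every $w^1\in\mathcal U$ and every sequence of permutations, $\RR$ converges to a point of $\cV$.
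\item Almost surely, $\SGD$ does not converge to a point of $\cV$.
\end{enumerate}
\end{theorem}

The mechanism is the implicit regularization of reshuffling \citep{smith21}. For smooth $h$, a step along $h$ and a step along $-h$, in either order, produce the drift $-\frac12\alpha_k^2\nabla\|\nabla h\|^2$ to leading order. At a kink, $\|\nabla h\|^2$ jumps, and this drift becomes as large as the step itself. In \eqref{eq:example}, the kinks of $h$ form a funnel. Once the funnel is narrower than one step, every epoch crosses a kink and is pushed back. We have not optimized the constants.

Let $\eta=10^{-3}$, and let $c$ range over $\{\pm0.1,\pm0.3\}$. We call $g\in\R^2$ \emph{admissible with sign $s\in\{\pm1\}$} at a point $(y,z)$ of the cone $\{|y|\le z,\ z>0\}$ if
\begin{equation}\label{eq:adm}
\Big\|g-\Big(2\varsigma+40s+s\sum_cb_c,\ \ \tfrac1{25}-s\sum_cc\,b_c\Big)\Big\|_\infty\le\eta
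\end{equation}
for some $\varsigma\in[-1,1]$ and $b_c\in[0,1]$. We require $\varsigma=\operatorname{sign}(y)$ if $|y|>\eta z$, and $b_c=\mathbf 1\{(y-cz)/c>0\}$ if $|y-cz|>\eta z$. Finally, define
\[
\cR(a):=\{(y,z):\ z\ge170a,\ |y|\le z/200+48a\}.
\]

\begin{lemma}[The Trap]\label{lem:trap}
Start from $(y,z)\in\cR(a)$ and take two steps of step size $a$. Suppose that their directions are admissible, with opposite signs, whenever the current point is in the cone. Then the intermediate point is in the cone, and the endpoint $(y'',z'')$ lies in $\cR(a')$ for all $a'\in[a/1.01,a]$. Moreover, $|z''-z|\le0.9a$, and $z''\le z-0.07a$ if $z\ge1000a$.
\end{lemma}

The elementary proof is in Appendix~\ref{app:trap}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
On the cone, every Clarke subgradient of $f_\pm-\ip v\cdot$ is admissible with sign $\pm$. Since $\alpha_k/\alpha_{k+1}\le1.01$, Lemma~\ref{lem:trap} gives $w^k=(y^k,z^k)\in\cR(\alpha_k)$ for all $k$. Because $z^k>0$ and $\sum_k\alpha_k=\infty$, there are infinitely many $k$ with $z^k<1000\alpha_k$. After such an index, $z^l\le1001\alpha_k$ for all $l\ge k$. Hence $z^k\to0$, and $|y^k|\le z^k$.

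At any fixed point, the backpropagation outputs for $f_+$ and $f_-$ average to a subgradient of the convex function $\psi$. The claim on $\SGD$ is therefore classical \citep{rs71}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relu}]
Write $e=(y,z)$ and $W=(L,U,V)$. Let $U_0$ have the rows $(1,0)$ and $(\pm1,-c)$ for $c\in\{0.1,0.3\}$. Since $2|y|=4(y)_+-2y$, we can choose $L_0$ and $V_0$ so that the two outputs at $W_0=(L_0,U_0,V_0)$ are $2|y|+z/25\pm h(y,z)$.

Backpropagation returns $\nabla_ef_\pm=J^\top(\cN-b_\pm)$, where $J=L+V\operatorname{diag}(a)U$ and $a\in[0,1]^5$ is the activation pattern. The pattern is the same for both samples. Thus $\nabla_ef_+$ and $\nabla_ef_-$ are the two rows of $J$, up to an error $\cO(\|e\|)$. For a small $\eta'>0$, the following hold on $\cV:=\{\|e\|<\eta',\ \|W-W_0\|<\eta'\}$:
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]
\item $\nabla_ef_\pm$ is admissible with sign $\pm$ whenever $e$ is in the cone;
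\item $\frac12(\partial_zf_++\partial_zf_-)\ge1/50$ for every activation pattern;
\item $\|\nabla_Wf_\pm\|\le C\|e\|$.
\end{enumerate}
For (ii), note that the two rows of $J$ at $W_0$ have mean $z$-component $1/25$ for every $a$. Property (ii) proves (a). It also proves (c). Indeed, the sampling noise accumulated inside $\cV$ is a convergent martingale, so staying in $\cV$ forever would force $z\to-\infty$.

For (b), let $\mathcal U:=\{|y|<z/200,\ \zeta<z<2\zeta,\ \|W-W_0\|<\eta'/4\}$ and $\bar\alpha:=\zeta/1001$, with $\zeta>0$ small. As long as the run stays in $\cV$, Lemma~\ref{lem:trap} gives $e^k\in\cR(\alpha_k)$ and $z^k\le2\zeta$. Treating the cases $z^k\ge1000\alpha_k$ and $z^k<1000\alpha_k$ separately, it also gives
\[
(z^{k+1})^2\le(z^k)^2-0.07\,\alpha_kz^k+2000\,\alpha_k^2.
\]
Hence $\sum_k\alpha_kz^k=\cO(\zeta^2)$. By (iii), the path of $W$, including the intermediate points, has length $\cO(\zeta^2)$. For small $\zeta$, the run therefore never leaves $\cV$, and $W$ converges to a point within $\eta'/2$ of $W_0$. Finally, $e^k\to0$ as in the previous proof.
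\end{proof}

\section{Global Convergence and Acceleration}

Throughout this section and the next, we assume (F.1), (F.2), and (S.1), and also (P.1) for $\PPRR$.

\subsection{Global Convergence}

\begin{theorem}[Global Convergence]\label{thm:global}
Let $v$ be generic. Every bounded run of $\PRR$ or $\PPRR$ converges to a critical point $\bar w\in\cC$.
\end{theorem}

\begin{proof}
We follow the differential inclusion method, as in \citet{ddkl20} and \citet{pauwels21}. Let $\theta_m\to\infty$. By \eqref{eq:epoch} and Fact~(A.5), a subsequence of the paths $w(\theta_m+\cdot)$ converges locally uniformly to a solution of $\dot x\in v-\sum_ic_iD_i(x)$. By Lemma~\ref{lem:strat}(a), $\frac d{dt}\Psi_v(x)=-\|\dot x\|^2$. Thus, if $\Psi_v(x)$ does not decrease on an interval, then $x$ is constant there and equal to a critical point.

Suppose that $\Psi_v(w(t))$ does not converge. Choose $c<c'$ strictly between its lower and upper limits, such that $c$ is not one of the finitely many critical values. There are arbitrarily late intervals on which $\Psi_v(w(t))$ rises from $c+o(1)$ to $c'$ while staying at least $c$. Their lengths are bounded away from zero. A limit solution then starts at level $c$ and does not decrease for a positive time. So $c$ is a critical value, a contradiction.

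Hence $\Psi_v(w(t))$ converges, all limit solutions are constant, and all accumulation points are critical. There are finitely many critical points and $\|w^{k+1}-w^k\|\to0$, so the run converges.
\end{proof}

\subsection{Convergence Rates}

\begin{theorem}[Acceleration]\label{thm:rate}
Let $v$ be generic and assume \textup{(S.2)}. For every sequence of permutations, every bounded run with limit $\bar w$ satisfies
\[
\|w^k-\bar w\|=\cO(\alpha_k)\quad\text{for }\PRR,\qquad \|w^k-\bar w\|=\cO(\rho_k)\quad\text{for }\PPRR.
\]
\end{theorem}

The limit need not be a minimizer. The next result shows that the gain is due to reshuffling. Its proof is in Appendix~\ref{app:sgd}.

\begin{theorem}[Sampling with Replacement]\label{thm:sgd}
Let $\bar w\in M$ be a critical point at which the vectors $\nabla_Mf_1(\bar w),\dots,\nabla_Mf_n(\bar w)$ are not all equal. Almost surely, if the run of $\PSGD$ is bounded, then
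\[
\limsup_{k\to\infty}\ \|w^k-\bar w\|/\sqrt{\alpha_k}=\infty.
\]
\end{theorem}

\begin{remark}
For $\gamma=1$, Theorem~\ref{thm:rate} gives the rate $\cO(1/k)$, which \citet{qlm25} obtain for smooth components. By Theorem~\ref{thm:sgd}, no schedule in (S.1) gives $\PSGD$ the rate $\cO(k^{-1/2})$. The order $\alpha_k$ cannot be improved. For $\psi(w)=|w|$ with oracle values $\pm1$, consecutive iterates differ by a step of this order. The same example shows that the objective gap need not be $o(\alpha_k)$. After projection onto $M$, however, the gap is $\cO(\alpha_k^2)$.
\end{remark}

\noindent\textbf{Proof sketch for Theorem~\ref{thm:rate}.} Let $M$ be the stratum of $\bar w$. Normal to $M$, subgradients jump and their errors need not cancel. However, at any scale much larger than $\alpha_k$, the squared distance to $M$ is approximately a strictly convex function of time. It has no interior maximum at such scales, so the distance is $\cO(\alpha_k)$. By \eqref{eq:verdier}, the tangential parts of the subgradients are then smooth up to errors $\cO(\alpha_k)$, and the usual cancellation takes place along $M$.

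\subsection{Proof of Theorem~\ref{thm:rate}}

Consider a bounded run that converges to a nondegenerate critical point $\bar w\in M$, and fix $G$ as in Lemma~\ref{lem:epoch}. Write $T=T_{\bar w}M$, $N=N_{\bar w}M$, $P=P_{\bar w}$, and $F=F^{\bar w}_v$. Let $H:T\to T$ be the Hessian in (N.2), and put $r(t):=\dist(w(t),M)$. Near $\bar w$, the map $\proj_M$ is $C^2$, and its Jacobian at $q\in M$ is $P_q$. By (N.1) and compactness, there is $\mu>0$ with
\begin{equation}\label{eq:mu}
\|g-v\|\ge\mu\qquad\text{for all }u\in N\setminus\{0\},\ g\in\cD^{\bar w}(u).
\end{equation}

\begin{lemma}[Blow-up]\label{lem:blow}
Let $\theta_m\to\infty$ and $s_m\to0$ with $r(\theta_m)=\cO(s_m)$, and let $I$ be $[-1,1]$ or $[0,\infty)$. For each bounded interval $J\subseteq I$, suppose that the step sizes and the jumps of $w(\cdot)$ on $\theta_m+s_mJ$ are $o(s_m)$. A jump at the left endpoint of $\theta_m+s_mI$ is not counted. Set $q_m:=\proj_M(w(\theta_m))$. Then a subsequence of
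\[
u_m(t):=\frac{w(\theta_m+s_mt)-q_m}{s_m}
\]
converges locally uniformly on $I$ to a Lipschitz curve $u:I\to N$, and $r(\theta_m+s_mt)/s_m\to\|u(t)\|$. The function $\chi:=\frac12\|u\|^2$ is $C^1$ and convex, with
\begin{equation}\label{eq:convex}
\chi'=-F(u),\qquad \chi''\ge\mu^2\ \text{ almost everywhere on }\{t: u(t)\ne0\}.
\end{equation}
\end{lemma}

\begin{proof}
Up to vanishing jumps, the curves $u_m$ are uniformly Lipschitz, and $u_m(0)$ is bounded. So a subsequence converges to some $u$. By \eqref{eq:epoch}, the velocity $\dot u_m(t)$ has the form $v-\sum_ic_id_i$, with $d_i\in\conv D_i^{q_m,s_m}(\B(u_m(t),o(1)))$. Since $\bar w$ is regular and $q_m\to\bar w$, Fact~(A.5) yields $\dot u\in v-\cD^{\bar w}(u)$ almost everywhere.

We now use Lemma~\ref{lem:tangent}. First, $P\dot u=-\nabla_M\Psi_v(\bar w)=0$. As $u_m(0)\in N_{q_m}M$, the curve $u$ stays in $N$. Since $M$ is $C^2$, this gives $r(\theta_m+s_mt)/s_m\to\|u(t)\|$. Second, $\chi'=\ip u{\dot u}=-F(u)$, which is Lipschitz in $t$. Third, the chain rule gives $\chi''=-\frac d{dt}F(u)=\|\dot u\|^2$. The bound \eqref{eq:mu} completes the proof.
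\end{proof}

\begin{lemma}[Maximum Principle]\label{lem:max}
Let $\theta_m\to\infty$ and $T_0>0$. Let $\delta_m$ bound all step sizes and jumps in the window $[\theta_m-T_0,\theta_m+T_0]$. Then $r(\theta_m)=\cO(\delta_m)$.
\end{lemma}

\begin{proof}
Otherwise, $r(\theta_m)/\delta_m\to\infty$ along a subsequence. Let $\varepsilon_m^2$ be the supremum of $r$ over the window, so that $\varepsilon_m\to0$. Choose a time $\theta_m'$ in the window at which $r(t)-\varepsilon_m|t-\theta_m|$ is at least $r(\theta_m)$ and within $\delta_m$ of its supremum. Then $s_m:=r(\theta_m')\ge r(\theta_m)$ and $|\theta_m'-\theta_m|\le\varepsilon_m$. For large $m$, it follows that
\[
r(\theta_m'+s_mt)\le s_m+\varepsilon_ms_m+\delta_m\qquad\text{for }|t|\le1.
\]
Apply Lemma~\ref{lem:blow} at the times $\theta_m'$ with $I=[-1,1]$. The limit satisfies $\|u(t)\|\le1=\|u(0)\|$. Thus the convex function $\chi$ has an interior maximum and equals $\frac12$ identically. This contradicts \eqref{eq:convex}.
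\end{proof}

Let $\delta_k=\alpha_k$ for $\PRR$ and $\delta_k=\rho_k$ for $\PPRR$. Lemma~\ref{lem:max} and \eqref{eq:slow} give
\begin{equation}\label{eq:normal}
r(t)=\cO(\delta_k)\qquad\text{uniformly for }t\in[t_k,t_{k+1}).
\end{equation}
In particular, $\dist(w^k,M)=\cO(\delta_k)$. If $\dim M=0$, this finishes the proof.

\medskip
\noindent\textbf{The tangential recursion.} Let $q=\proj_M(w^k_1)$. By \eqref{eq:verdier}, the vectors in \eqref{eq:epoch} satisfy $P_qd^k_i=\nabla_Mf_i(q)+\cO(\alpha_k+r(t_k))$. The Jacobian of $\proj_M$ at $w^k_1$ is $P_q+\cO(r(t_k))$. A Taylor expansion therefore gives
\begin{equation}\label{eq:riem}
\proj_M(w^{k+1})=q-\tau_k\nabla_M\Psi_v(q)+\cO\big(\alpha_k(\alpha_k+r(t_k))\big).
\end{equation}
For $k\ge k_0$, with $k_0$ large, define
\[
x_k:=P(\proj_M(w^k)-\bar w),\qquad \tilde x_k:=P(\proj_M(w^k_1)-\bar w).
\]
Then $\|x_k\|$ is comparable to $\|\proj_M(w^k)-\bar w\|$, and
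\begin{equation}\label{eq:tang}
x_{k+1}=\tilde x_k-\tau_k\big[H\tilde x_k+\cO(\|\tilde x_k\|^2+\alpha_k+r(t_k))\big],\qquad \|\tilde x_k-x_k\|=\cO(\|w^k_1-w^k\|).
\end{equation}

\noindent\textbf{The tangential rate.} It remains to show that $\|x_k\|=\cO(\delta_k)$. Suppose instead that $\|x_{a_m}\|/\delta_{a_m}\to\infty$, and fix $\kappa\in(\kappa_0,\lambda_v)$. Since $x_k\to0$, there is an index $b_m\ge k_0$ that maximizes $\|x_b\|\exp(-\kappa|t_b-t_{a_m}|)$ over $b\ge k_0$. By \eqref{eq:slow},
\[
\frac{\|x_{b_m}\|}{\delta_{b_m}}\ge\frac{\|x_{a_m}\|}{C_\kappa\delta_{a_m}}\to\infty,
\]
and so $b_m\to\infty$. Maximality also gives $\|x_k\|\le\|x_{b_m}\|\exp(\kappa|t_k-t_{b_m}|)$ for all $k\ge k_0$.

Divide \eqref{eq:tang} by $\|x_{b_m}\|$. By \eqref{eq:slow} and \eqref{eq:normal}, the error terms and the jumps vanish uniformly on bounded time windows around $t_{b_m}$. A subsequence of the normalized iterates thus converges to a solution of $\dot x=-Hx$ on all of $\R$, with $\|x(0)\|=1$ and $\|x(t)\|\le\exp(\kappa|t|)$. This is impossible, because $H$ is symmetric and all its eigenvalues exceed $\kappa$ in absolute value. \hfill$\square$

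\begin{remark}
The estimates \eqref{eq:normal} and \eqref{eq:riem} do not use (N.2). For $\PRR$ and $q^k=\proj_M(w^k)$, they imply
\[
\Psi_v(q^{k+1})\le\Psi_v(q^k)-\tfrac12\tau_k\|\nabla_M\Psi_v(q^k)\|^2+\cO(\alpha_k^3).
\]
This is an approximate descent inequality of the type that drives the KL analyses of \citet{lmq23} and \citet{qlm25}.
\end{remark}

\section{Convergence to Local Minimizers}

Theorem~\ref{thm:convex} holds for an open set of tilts, so genericity alone does not exclude nonstationary limits. Rare perturbations do, and they exclude saddle points as well.

\begin{theorem}[Local Minimizers]\label{thm:min}
Let $v$ be generic and assume \textup{(S.2)}. Almost surely, if the run of $\PPRR$ is bounded, then it converges at the rate $\|w^k-\bar w\|=\cO(\rho_k)$ to a strict local minimizer $\bar w$ of $\psi_v$. More precisely, let $M$ be the stratum of $\bar w$. There is $c>0$ such that, for all $w$ near $\bar w$,
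\begin{equation}\label{eq:growth}
\psi_v(w)\ge\psi_v(\bar w)+c\dist(w,M)+c\|\proj_M(w)-\bar w\|^2.
\end{equation}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:global} and \ref{thm:rate}, only \eqref{eq:growth} remains to be shown. As there are finitely many critical points, we may fix one, $\bar w$, and argue on the event that the run is bounded and converges to $\bar w$. We keep the notation of the previous section.

For $k\in\cK$, put $y^k:=(w^k-\bar w)/\rho_k$. Let $B$ and $B'$ be open balls with rational centers and radii, such that $B'$ meets the open unit ball. By the conditional Borel--Cantelli lemma, almost surely, if $y^k\in B$ infinitely often, then $(y^k,\xi^k)\in B\times B'$ infinitely often. There are countably many such pairs of balls. Hence, almost surely,
\begin{equation}\label{eq:cluster}
\text{if $y$ is a cluster point of $(y^k)$ and $\|\xi\|\le1$, then $(y,\xi)$ is a cluster point of $(y^k,\xi^k)$.}
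\end{equation}
Fix an outcome with this property. By Theorem~\ref{thm:rate}, the sequence $(y^k)$ is bounded, so it has a cluster point $y$. In each of the next three steps, $k$ runs through a subsequence of $\cK$ along which $(y^k,\xi^k)\to(y,\xi)$, for the indicated $\xi$.

\smallskip
\noindent\textbf{Step 1: $y\in T$.} Take $\xi=0$. All step sizes and jumps within time $1$ of $t_k$ are $o(\rho_k)$. Lemma~\ref{lem:max} gives $r(t_k)=o(\rho_k)$, and hence $\dist(w^k,M)=o(\rho_k)$. Thus $y\in T$. Consequently, $\dist(w^k,M)=o(\rho_k)$ along every subsequence with $y^k\to y$.

\smallskip
\noindent\textbf{Step 2: $F(\xi)>0$ for each unit vector $\xi\in N\cap\cC^{\bar w}$.} Suppose that $F(\xi)\le0$, and let $q^k=\proj_M(w^k)$. By Step 1, $w^k+\rho_k\xi^k=q^k+\rho_k\xi+o(\rho_k)$. By regularity, this point is within $o(\rho_k)$ of $\cC$. Therefore $w^k_1=q^k+\rho_k\xi+o(\rho_k)$.

Apply Lemma~\ref{lem:blow} at the times $t_k$, with scales $\rho_k$ and $I=[0,\infty)$. The limit has $u(0)=\xi$, so $\chi'(0)=-F(\xi)\ge0$. By convexity, $\chi\ge\frac12$ on $I$. Then \eqref{eq:convex} gives $\chi''\ge\mu^2$ almost everywhere, so $\chi$ is unbounded. But $u$ is bounded, by \eqref{eq:normal} and the monotonicity of $\rho_k$. This is a contradiction.

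\smallskip
\noindent\textbf{Step 3: $H$ is positive definite.} Otherwise, by (N.2), there is a unit vector $e\in T$ with $He=-\lambda e$ and $\lambda>0$. Choose $\xi\in\{e,-e\}$ with $\ip{y+\xi}e\ne0$. Since $y+\xi\in T$, the point $w^k+\rho_k\xi^k$ is within $o(\rho_k)$ of $M\subseteq\cC$. Hence $\tilde x_k/\rho_k\to y+\xi$.

Consider the normalized iterates $\tilde x_l/\rho_k$ for $l\ge k$, indexed by the time $t_l-t_k$. They are uniformly bounded by Theorem~\ref{thm:rate}. For large $k$, no further jump occurs in any given bounded time interval. The forcing term $(\alpha_l+r(t_l))/\rho_k$ in \eqref{eq:tang} is bounded by \eqref{eq:normal}. It also tends to zero uniformly on compact subsets of $(0,\infty)$, by Lemma~\ref{lem:max} applied to windows without a jump. Thus a subsequence converges to a bounded solution of $\dot x=-Hx$ on $[0,\infty)$ with $x(0)=y+\xi$. This contradicts $\ip{x(t)}e=\exp(\lambda t)\ip{y+\xi}e$.

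\smallskip
\noindent\textbf{Step 4: Growth.} We claim that there is $c>0$ with
\[
\Psi_v(w)-\Psi_v(\proj_M(w))\ge c\dist(w,M)\qquad\text{for all }w\in\cC\text{ near }\bar w.
\]
If not, there are points $w_m\in\cC\setminus M$ with $w_m\to\bar w$ that violate this inequality for $c=1/m$. Let $q_m=\proj_M(w_m)$ and $s_m=\|w_m-q_m\|$. Along a subsequence, $(w_m-q_m)/s_m$ converges to a unit vector $\xi\in N$. By regularity, $\xi\in\cC^{\bar w}$ and $F(\xi)\le0$, contrary to Step 2. This proves the claim. Step 3 gives quadratic growth of $\Psi_v$ on $M$, and \eqref{eq:growth} follows.
\end{proof}

The tilt can be drawn by the user. Since $v\in\partial\psi(\bar w)$ at every local minimizer $\bar w$ of $\psi_v$, we obtain a guarantee for every definable problem.

\begin{corollary}
Let $\varepsilon>0$ and $\gamma<1$, and draw $v$ uniformly from $\B(0,\varepsilon)$. Almost surely, if the run of $\PPRR$ is bounded, then it converges at the rate $\cO(\rho_k)$ to a point $\bar w$ with $\dist(0,\partial\psi(\bar w))\le\varepsilon$.
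\end{corollary}

\section{Conclusion}

For nonsmooth nonconvex components, the two questions from the introduction have opposite answers. Reshuffling does not inherit the stationarity guarantee of $\SGD$, even when the objective is convex. It does inherit the accelerated rate of the smooth theory, on almost every tilt of a definable problem. Rare perturbations remove the false limits and preserve the rate up to an arbitrarily slowly growing factor.

Three questions remain open: non-asymptotic bounds with an explicit dependence on $n$, rates at degenerate critical points, and an extension to $\NRR$ with $\vp\not\equiv0$, whose update is not of the form \eqref{eq:epoch}.

\appendix
\section{Preparatory Results}

\subsection{Basic Mathematical Tools}\label{app:tools}

\begin{enumerate}[label=(A.\arabic*),leftmargin=8ex,itemsep=2pt]
\item We use the monotonicity theorem, definable choice, $C^1$ cell decomposition, and the fiber dimension formula. The frontier $\overline A\setminus A$ of a nonempty definable set has smaller dimension than $A$, and discrete definable sets are finite \citep{vddm96}.
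\item Let $\cG$ be a definable conservative field for a definable function $h$. There is a finite definable stratification of $\R^d$ such that $h$ is $C^1$ on each stratum $S$, and each $g\in\cG(w)$, $w\in S$, projects onto $T_wS$ as $\nabla_Sh(w)$ \citep{bp21}.
\item A definable set has a finite definable $C^3$ Verdier stratification compatible with any finitely many definable subsets \citep{loi98}. This means that the closure of a stratum is a union of strata, and that for distinct strata $M\subseteq\overline S$, locally near each point of $M$, we have $\dist(e,T_wS)\le C\|w-q\|$ for all $q\in M$, $w\in S$, and unit vectors $e\in T_qM$.
\item There is a constant $C_d$, depending only on $d$, such that every definable subset of $\R^d$ is a finite union of definable sets $E$ with the following property. Any $w,w'\in E$ are joined in $E$ by a rectifiable curve of length at most $C_d\|w-w'\|$ \citep{kp06}.
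\item Suppose that uniformly Lipschitz curves $u_m$ converge uniformly to $u$, and that $\dist(\dot u_m(t),A(t))\to0$ for almost every $t$, where each $A(t)$ is compact and convex. Then $\dot u(t)\in A(t)$ for almost every $t$. This follows from weak convergence of the derivatives and Mazur's lemma. A jump of vanishing size can be subtracted beforehand.
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:strat}}\label{app:strat}

Let $\mathbf f=(f_0,\dots,f_n)$. Apply (A.3) to the graph of $\mathbf f$, compatibly with the lifts of $\cC$ and of the strata given by (A.2) for $f_1,\dots,f_n$. Since $\mathbf f$ is locally Lipschitz, no stratum of the graph has a vertical tangent vector. The strata therefore project to $C^3$ manifolds in $\R^d$, on which $\mathbf f$ is $C^3$.

The formula in (A.2) passes to submanifolds, which proves the inclusion in (a). Let $u$ be a Lipschitz curve. For each stratum $S$, the set $\{t:u(t)\in S\}$ has at most countably many isolated points. Hence, for almost every $t$, the velocity $\dot u(t)$ is tangent to the stratum $S$ of $u(t)$, and $\frac d{dt}f_i(u(t))=\ip{\nabla_Sf_i(u(t))}{\dot u(t)}$. This proves \eqref{eq:chain}.

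For (b), the case $w\in M$ follows from smoothness. Otherwise, after shrinking $U$, the point $w$ lies in a stratum $S$ with $M\subseteq\overline S$. For $g\in D_i(w)$, the vector $(g,-\mathbf e_i)$ is normal to the lift of $S$ at $(w,\mathbf f(w))$, where $\mathbf e_i$ is the $i$th coordinate vector. For a unit vector $e\in T_qM$, the vector $(e,d(\mathbf f|_M)(q)e)$ is tangent to the lift of $M$ and has bounded norm. By (A.3), the inner product of these two vectors is $\cO(\|w-q\|)$. This inner product equals $\ip{g-\nabla_Mf_i(q)}e$, which gives \eqref{eq:verdier}. \hfill$\square$

\section{Tangent Systems}

\subsection{Proof of Lemma~\ref{lem:tangent}}\label{app:tangent}

Fix $\varepsilon>0$ and a finite $\varepsilon$-net $\{g_j\}$ of $\B(0,G)$. Decompose each definable set
\[
A_j:=\{w\in\B(p,1):\ \dist(g_j,D_i(w))\le2\varepsilon\}
\]
as in (A.4). Let $w$ and $w'$ lie in the same piece $E$ of $A_j$. Integrating \eqref{eq:chain} along a connecting curve gives
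\[
|f_i(w')-f_i(w)-\ip{g_j}{w'-w}|\le2C_d\,\varepsilon\|w'-w\|.
\]
This inequality is invariant under rescaling. It therefore holds for $F_i^p$ on $E^p:=\lim_{s\downarrow0}(E-p)/s$.

Let $u$ be a Lipschitz curve. Discard the times at which $u$ or $F_i^p\circ u$ is not differentiable. Discard also the isolated points of the finitely many sets $\{t:u(t)\in E^p\}$. Only a null set of times has been removed.

Consider a remaining time $t$ and $g\in D_i^p(u(t))$. Choose $g_j$ with $\|g-g_j\|\le\varepsilon$. There are $s_m\downarrow0$ and $u_m\to u(t)$ with $p+s_mu_m\in A_j$, and infinitely many of these points lie in one piece $E$. So $u(t)\in E^p$. Taking difference quotients along times with $u\in E^p$ yields
\[
\big|\tfrac d{dt}F_i^p(u(t))-\ip g{\dot u(t)}\big|\le(2C_d+1)\,\varepsilon\|\dot u(t)\|.
\]
Letting $\varepsilon\to0$ along a sequence proves the chain rule.

Applied to the ray $t\mapsto tu$, the chain rule and homogeneity give $\ip gu=F_i^p(u)$. The last identity follows from \eqref{eq:verdier} with $q=p$. \hfill$\square$

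\subsection{Proof of Proposition~\ref{prop:generic}}\label{app:generic}

It suffices to treat one stratum $M$ and one integer $G$. The set
\[
\Lambda:=\{(p,v):\ p\in M,\ \nabla_M\Psi_v(p)=0\}
\]
is an affine bundle over $M$ with fibers $\Lambda_p=\nabla_M\Psi_0(p)+N_pM$. It is a $C^2$ manifold of dimension $d$. The map $\Pi(p,v)=v$ is $C^1$, so it sends null subsets of $\Lambda$ to null subsets of $\R^d$. We check the three requirements of Definition~\ref{def:nd}.

\smallskip
\noindent\emph{Regularity.} Let $\omega(q,s)$ be a bounded definable function, where $s\in(0,1)$ and $q$ ranges over a definable open subset of $M$. We claim that $\omega$ has a limit at $(p,0)$ for all $p$ outside a set of lower dimension. By cell decomposition, outside such a set, $\omega$ is continuous on $U\times(0,s_0)$ for some neighborhood $U$ of $p$ and some $s_0>0$. Its cluster values at $(p,0)$ then form an interval. These intervals lie in the frontier of the graph of $\omega$, which has dimension at most $\dim M$. So they are single points outside a further set of lower dimension.

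Apply the claim, on bounded parts of $M$ and for rational $u$ and $g$, to the functions
\[
f_i^{q,s}(u),\qquad \min\{1,\dist((u,g),\operatorname{gph}D_i^{q,s})\},\qquad \min\{1,\dist(u,\cC^{q,s})\}.
\]
These are locally equi-Lipschitz in $(u,g)$, so almost every point of $M$ is regular. The pairs $(p,v)$ with $p$ not regular thus form a null subset of $\Lambda$.

\smallskip
\noindent\emph{Condition (N.1).} Let $Z_p$ be the union of the sets $\cD^p(u)$ over all unit vectors $u\in N_pM$. It is definable jointly in $p$, and $Z_p\subseteq\Lambda_p$ by Lemma~\ref{lem:tangent}. Suppose that $Z_p$ has nonempty interior in $\Lambda_p$. By definable choice and cell decomposition, there is a $C^1$ map $v\mapsto u(v)$ on a relatively open subset of $Z_p$, such that $u(v)\in N_pM$ is a unit vector and $v\in\cD^p(u(v))$.

Fix such a $v$ and put $e=u(v)$. For small $t$, let $v_t=v+te$ and $u_t=u(v_t)$. Lemma~\ref{lem:tangent} gives
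\[
F_0^p(u_t)=\ip{v_t}{u_t}\quad\text{for all }t,\qquad \tfrac d{dt}F^p_0(u_t)=\ip{v_t}{\dot u_t}\quad\text{for almost all }t,
\]
where $F_0^p$ denotes $F_v^p$ at the zero tilt. Differentiating the first identity and subtracting the second shows that $\ip e{u_t}=0$ for almost every $t$. By continuity, $\|e\|^2=0$, a contradiction.

Hence $\dim Z_p<\dim\Lambda_p$ whenever $Z_p\neq\emptyset$. The pairs that violate (N.1) therefore form a definable subset of $\Lambda$ of dimension less than $d$.

\smallskip
\noindent\emph{Condition (N.2).} A vector $(\dot p,0)$ is tangent to $\Lambda$ at $(p,v)$ exactly when $\dot p$ is in the kernel of the Riemannian Hessian of $\Psi_v|_M$. So (N.2) holds whenever $v$ is a regular value of $\Pi$. By Sard's theorem, this is the case for almost every $v$.

\smallskip
Finally, (N.2) makes the critical points in each stratum a discrete definable set, which is finite. \hfill$\square$

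\section{Nonstationary Limits: Proof of Lemma~\ref{lem:trap}}\label{app:trap}

By scaling, we may assume $a=1$. Denote the three points by $(y,z)$, $(y',z')$, and $(y'',z'')$, and let $s$ be the sign of the first step. Write $B=\sum_cb_c$ and $S=\sum_cc\,b_c$ at the first point, and use primes for the second point.

At any point of the cone, the $b_c$ vanish for all $c$ of at least one sign. Hence $B\in[0,2]$ and $|S|\le0.4$. By \eqref{eq:adm}, the first step satisfies
\[
37.99\le s(y-y')\le44.01,\qquad |z'-z|\le0.45.
\]
Thus $|y'|\le z/200+92.01\le z'$, so the intermediate point is in the cone. Adding the two steps gives
\begin{align}
|y''-y+2(\varsigma+\varsigma')+s(B-B')|&\le0.002,\label{eq:y}\\
|z''-z+0.08-s(S-S')|&\le0.002.\label{eq:z}
\end{align}
In particular, $|z''-z|\le0.9$.

\smallskip
\noindent\emph{The coordinate $y$.} The hypotheses are invariant under $(y,s)\mapsto(-y,-s)$, so we may assume $y\ge0$. Put $X=y-z/200\le48$ and $X''=|y''|-z''/200$. We use \eqref{eq:y} in three cases.
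\begin{itemize}[itemsep=0pt,topsep=2pt]
\item If $X\le40$, then $X''\le X+6.01$.
\item If $40<X\le45$, then $\varsigma=1$ and $y''>0$. Hence $X''\le X+2.01$.
\item If $45<X\le48$, then also $y'>\eta z'$, so $\varsigma=\varsigma'=1$. Hence $X''\le X-1.99$.
\end{itemize}
In all cases, $X''\le47.1<48/1.01$.

\smallskip
\noindent\emph{The coordinate $z$.} If $z>171$, then $z''\ge170$ because $|z''-z|\le0.9$. Now let $170\le z\le171$. Then $|y|<49$, and both $z$ and $z'$ are within $1.45$ of $170$. At either point, $b_c$ is therefore determined by the side of $170c$ on which the first coordinate lies, provided that it is at distance at least $1$ from $170c$. The four thresholds are $\pm17$ and $\pm51$.

As the first coordinate crosses $170c$ from left to right, the term $c\,b_c$ rises from its minimum to its maximum, an increase of $|c|$. Since $|y-y'|\ge37.99$, at most one of the two points is within distance $1$ of a given threshold. So each term $c\,b_c$ is at least as large at the right point as at the left point.

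Shorten the interval between $y$ and $y'$ by $1$ at each end. The result has length greater than $34$ and meets $[-51,51]$, so it contains a threshold. The corresponding term increases by $|c|\ge0.1$. The first point is the right one exactly when $s=1$. Hence $s(S-S')\ge0.1$ for both orders, and \eqref{eq:z} gives $z''\ge z+0.018\ge170$. Together with the bound on $X''$, this shows that $(y'',z'')\in\cR(a')$.

Finally, let $z\ge1000$. Then $\max\{|y|,|y'|\}\le z/200+92.01<0.099(z-0.45)$, so all $b_c$ vanish at both points. By \eqref{eq:z}, $z''\le z-0.078$. \hfill$\square$

\section{Sampling with Replacement: Proof of Theorem~\ref{thm:sgd}}\label{app:sgd}

Put $\zeta_i:=\nabla_Mf_i(\bar w)-\nabla_Mf(\bar w)$. These vectors have mean zero, and we can choose a unit vector $e\in T_{\bar w}M$ with $\sum_i\ip e{\zeta_i}^2>0$. Divide the late epochs into consecutive blocks $[a_j,a_{j+1})$ with $1\le t_{a_{j+1}}-t_{a_j}\le2$. Define
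\[
\Xi_j:=\alpha_{a_j}^{-1/2}\sum_{k=a_j}^{a_{j+1}-1}\sum_{i=1}^n\alpha_k\ip e{\zeta_{\pi^k_i}}.
\]
The variables $\Xi_j$ are independent. Each is a sum of independent centered terms that tend to zero uniformly, and its variance is bounded below by \eqref{eq:slow}. By the central limit theorem, $\liminf_j\mathbb P(|\Xi_j|>L)>0$ for every $L$. The second Borel--Cantelli lemma shows that $(\Xi_j)$ is almost surely unbounded.

Suppose now that a bounded run satisfies $\|w^k-\bar w\|=\cO(\sqrt{\alpha_k})$. The inner iterates then obey the same bound. Combine \eqref{eq:inner}, the estimate \eqref{eq:verdier} with $q=\bar w$, and $\nabla_M\Psi_v(\bar w)=0$ to obtain
\[
\ip e{w^k_{i+1}-w^k_i}=-\alpha_k\big(\ip e{\zeta_{\pi^k_i}}+\cO(\sqrt{\alpha_k})\big).
\]
Summing over a block gives $\Xi_j=\cO(1)$. This event has probability zero. \hfill$\square$

\end{document}
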